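\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathscr{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\mathbb{C}}
\newcommand{\p}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The H\"ormander--Bernhardsson equation]{A short proof of the differential equation for the H\"ormander--Bernhardsson function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30D15, 34A30, 41A44}

\begin{abstract}
The radial extremizer for point evaluation in $PW^1(\R^d)$ solves a third-order linear ODE with polynomial coefficients. The proofs of Gon\c{c}alves, Radchenko and Ramos and of Gorbachev split the extremizer into two factors, chosen according to the parity of $d$, and establish functional and differential equations for the factors. We give a direct proof with no factors and no case distinction. One test function determines the modulus of the derivative at each zero. An observation of Bank and Laine then produces the equation with an entire coefficient, and one growth estimate identifies this coefficient.
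\end{abstract}

\maketitle

\section{Introduction}

For an integer $d\geq1$, denote by $PW^1(\R^d)$ the integrable functions on $\R^d$ whose Fourier transform, taken with the kernel $e^{-i\xi\cdot x}$, vanishes outside the unit ball. The sharp constant for point evaluation in this space, suitably normalized, is
\[
\C_d=\frac{|\mathbb S^{d-1}|}{2}\sup_{0\neq F\in PW^1(\R^d)}\frac{\|F\|_\infty}{\|F\|_1}.
\]
Finding it is a problem in one variable. If $PW_{d-1}$ is the space of entire functions $f$ of exponential type at most $1$ for which $\|f\|:=\int_\R|f(x)||x|^{d-1}\dd x$ is finite, then
\begin{equation}\label{eq:problem}
\C_d^{-1}=\inf\{\|f\| : f\in PW_{d-1},\ f(0)=1\}.
\end{equation}
The infimum is attained by exactly one function $\p_d$. It is even, and following \cite{GRR} we call it the \emph{H\"ormander--Bernhardsson function in dimension $d$}.

The case $d=1$ goes back to H\"ormander and Bernhardsson \cite{HB}; see also \cite{BCOS}, and \cite{ORS} for the $L^p$ analogue. Dai, Gorbachev and Tikhonov \cite{DGT} established the basic properties of $\p_d$ for all $d$. That the extremizer is governed by a differential equation was discovered for $d=1$ by Bondarenko, Ortega-Cerd\`a, Radchenko and Seip \cite{BORS}. Gorbachev \cite{Gor1} treated odd $d$. The general case was settled independently by Gon\c{c}alves, Radchenko and Ramos \cite{GRR} and by Gorbachev \cite{Gor2}, who went on to find the asymptotics of $\C_d$ \cite{Gor3}. The purpose of this note is to give a simpler proof of the following result, which is \cite[Theorem~1]{GRR}.

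\begin{theorem}\label{thm:ode}
Write $\p_d(z)^{-2}=\sum_{j\geq0}\alpha_jz^{2j}$ near the origin, and set
\[
a=\frac{d}{2\C_d},\qquad r(z)=-z^{2d+2}+a^2\sum_{j=0}^d\alpha_jz^{2j}.
\]
Then $f=\p_d$ solves
\begin{equation}\label{eq:ode1}
z^{2d+2}f'''+3(d+1)z^{2d+1}f''+\big((d+1)(2d+1)z^{2d}-r\big)f'-\tfrac12r'f=0.
\end{equation}
Equivalently, it solves
\begin{equation}\label{eq:ode2}
\big(z^{d+1}(z^{d+1}f')'\big)'=\frac{(rf^2)'}{2f}
\end{equation}
and
\begin{equation}\label{eq:ode3}
2fz^{d+1}(z^{d+1}f')'-(z^{d+1}f')^2=rf^2-a^2.
\end{equation}
\end{theorem}

The proofs in \cite{GRR} and \cite{Gor2} share a plan. The zeros of $\p_d$ are distributed between two entire factors, in one way for odd $d$ and in another for even $d$. A Wronskian-type identity for the factors is proved, by interpolation and reciprocal formulas in \cite{GRR} and by a spectral gap for a Cauchy transform in \cite{Gor2}. It leads to a second-order equation for each factor, whose coefficients have to be shown to be polynomials and then computed. A change of unknowns merges the two equations into one, and \eqref{eq:ode1} is its symmetric square.

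We prove the quadratic equation \eqref{eq:ode3} first, working with $\p_d$ alone. At a zero $t$ of $\p_d$ it says that
\begin{equation}\label{eq:key}
|t^{d+1}\p_d'(t)|=a,
\end{equation}
and this special case turns out to imply the rest. Indeed, if we solve \eqref{eq:ode3} for $r$, then \eqref{eq:key} makes the result an entire function, and both its Taylor coefficients and its growth can be read from the formula. The parity of $d$ affects only the signs of the numbers $t^{d+1}\p_d'(t)$, which we never need.

Several ingredients are borrowed. The passage from \eqref{eq:key} to an entire coefficient is the observation of Bank and Laine (\cite{BL1}, \cite[Lemma~C]{BL2}) that $(2EE''-E'^2+1)/E^2$ is entire whenever $E$ is entire and $E'=\pm1$ at its zeros. We use it with $z^{d+1}\partial_z$ in place of $\partial_z$. Identity \eqref{eq:key} is derived in \cite[Section~3.2]{GRR} from a summation formula. Our proof of it is a variant of that integration by parts, arranged to show at the same time that the zeros are real and simple. The Phragm\'en--Lindel\"of principle and a limit along the imaginary axis are used in \cite[Section~4]{GRR} to study the equation for the factors. Our contribution is to show that these ingredients suffice on their own.

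Section~\ref{sec:prelim} contains standard material, Section~\ref{sec:zeros} proves \eqref{eq:key}, and Section~\ref{sec:proof} proves the theorem. No property of $\p_d$ is taken from earlier work.

\section{Preliminaries}\label{sec:prelim}

Besides the Paley--Wiener and Hadamard theorems, we use three textbook facts; see \cite[Chapter~11]{Boas} for the first and \cite[Chapter~III]{K} for the others.
\begin{itemize}
\item \emph{Bernstein.} If an entire function of exponential type is integrable on $\R$, then so is its derivative.
\item \emph{Lindel\"of.} If a quotient of two entire functions of exponential type is entire, then it has exponential type.
\item \emph{Phragm\'en--Lindel\"of.} If a function is holomorphic and $O(e^{C|z|})$ on a closed sector of opening less than $\pi$, and bounded on its two sides, then it is bounded on the sector.
\end{itemize}

\subsection{Reduction to one variable}
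By translation invariance, $\|F\|_\infty$ may be replaced by $|F(0)|$ in the definition of $\C_d$. Averaging over the orthogonal group preserves $F(0)$ and does not increase $\|F\|_1$, so only radial $F$ matter. By the Paley--Wiener theorem these are the functions $F(x)=f(|x|)$ with $f\in PW_{d-1}$ even, and for them $\|F\|_1=\frac12|\mathbb S^{d-1}|\,\|f\|$. This gives \eqref{eq:problem}, since passing to the even part of $f$ does not increase $\|f\|$.

\subsection{Extremizers and the first variation}
Every $f\in PW_{d-1}$ is integrable, so Fourier inversion gives $\pi|f(z)|\leq e^{|\im z|}\|f\|_{L^1(\R)}$. Together with $\|f\|_{L^1(\R)}\leq2\|f\|_{L^\infty(\R)}+\|f\|$, this yields $(\pi-2)|f(z)|\leq e^{|\im z|}\|f\|$. Hence the infimum in \eqref{eq:problem} is positive, and it is attained by Montel's theorem and Fatou's lemma.

Let $f$ be an extremizer. It is real on $\R$, or else $\frac12\big(f(z)+\overline{f(\bar z)}\big)$ would have smaller norm. Its type is exactly $1$, or else $f(\lambda z)$, which has norm $\lambda^{-d}\|f\|$, would be admissible for some $\lambda>1$. Finally,
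\begin{equation}\label{eq:var}
\int_\R h(x)\sign(f(x))\,|x|^{d-1}\dd x=\C_d^{-1}h(0)\qquad\text{for all }h\in PW_{d-1}.
\end{equation}
For $h$ real on $\R$, this says that the derivative of $s\mapsto\|f+s(h-h(0)f)\|$ vanishes at the minimum point $s=0$. The derivative exists by dominated convergence, as $f\neq0$ almost everywhere. The general case follows by linearity.

\section{The Derivative at the Zeros}\label{sec:zeros}

\begin{lemma}\label{lem:zeros}
Let $f$ be an extremizer of \eqref{eq:problem} and let $t\in\cp$ be a zero of $f$. Then $t$ is real and $|t^{d+1}f'(t)|=a$. In particular, $t$ is a simple zero.
\end{lemma}

\begin{proof}
Note that $t\neq0$. Put $g(z)=f(z)/(z-t)$ and $h(z)=d\cdot g(z)+zg'(z)$. The function $z^dg(z)$ has type at most $1$ and is integrable on $\R$. By Bernstein's theorem the same holds for its derivative $z^{d-1}h(z)$. Therefore $h\in PW_{d-1}$, and $x^dg(x)\to0$ as $x\to\pm\infty$. Now consider
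\[
G(x)=x|x|^{d-1}g(x)\sign(f(x))=x|x|^{d-1}\frac{|f(x)|}{x-t},\qquad x\in\R\setminus\{t\}.
\]
This function is continuous, piecewise $C^1$, and tends to $0$ at $\pm\infty$. Away from the zeros of $f$ its derivative is $h(x)\sign(f(x))|x|^{d-1}$. Since $h(0)=-d/t$, identity \eqref{eq:var} gives
\[
\int_\R G'(x)\dd x=-\frac{2a}{t}\neq0 .
\]
If $t$ were not real, the integral would vanish. So $t$ is real, and the integral equals $G(t^-)-G(t^+)=-2t|t|^{d-1}|f'(t)|$. Comparing the two values proves the lemma.
\end{proof}

The familiar description of the extremizer follows quickly. If $f_1$ and $f_2$ are extremizers, then so is their mean, and equality in the triangle inequality forces $f_1f_2\geq0$ on $\R$. Their zeros are real and simple, so they are the same, and Hadamard's theorem gives $f_2=e^{cz}f_1$ with $c$ real. If $c\neq0$, the mean would have the non-real zero $i\pi/c$. Thus the extremizer $\p=\p_d$ is unique, and hence even. If $t_1<t_2<\cdots$ are its positive zeros, its Hadamard factorization is
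\begin{equation}\label{eq:product}
\p(z)=\prod_{n\geq1}\Big(1-\frac{z^2}{t_n^2}\Big),\qquad\sum_{n\geq1}\frac1{t_n^2}<\infty .
\end{equation}

\section{The Differential Equation: Proof of Theorem \ref{thm:ode}}\label{sec:proof}

\subsection{An entire coefficient}
Let $D=z^{d+1}\partial_z$, and define
\[
W=2\p\,D^2\p-(D\p)^2+a^2 .
\]
By Lemma~\ref{lem:zeros}, $W$ vanishes at every zero of $\p$. So does $W'$, because the product rule gives $DW=2\p\,D^3\p$, that is,
\begin{equation}\label{eq:Wprime}
W'=2\p\,(D^2\p)' .
\end{equation}
As the zeros of $\p$ are simple, $R:=W/\p^2$ is entire, and it has exponential type by Lindel\"of's theorem. Equation \eqref{eq:ode3} is the assertion that $R=r$.

In terms of the odd function $u=\p'/\p$ we have $D^2\p/\p=z^{2d+2}\big(u'+u^2+(d+1)u/z\big)$, and therefore
\begin{equation}\label{eq:R}
R(z)=\frac{a^2}{\p(z)^2}+z^{2d+2}\Big(u(z)^2+2u'(z)+2(d+1)\frac{u(z)}{z}\Big).
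\end{equation}
The expression in parentheses is even and holomorphic at the origin. So $R$ is even, and its Taylor coefficients of degree less than $2d+2$ are those of $a^2/\p^2$, hence those of $r$. It remains to show that $R$ is a polynomial with leading term $-z^{2d+2}$.

\subsection{Growth}
Let $\Sigma=\{z:\re z^2\leq0\}$, the union of two right-angled sectors around the imaginary axis. For $z\in\Sigma$ we have $|t_n^2-z^2|\geq t_n^2$ and $|t_n^2-z^2|\geq|t_n^2+z^2|$. By \eqref{eq:product}, it follows that $|\p(z)|\geq1$ on $\Sigma$, and that
\[
\frac{u(z)}{z}=-2\sum_{n\geq1}\frac1{t_n^2-z^2}
\qquad\text{and}\qquad
u'(z)=-2\sum_{n\geq1}\frac{t_n^2+z^2}{(t_n^2-z^2)^2}
\]
tend to $0$ as $z\to\infty$ in $\Sigma$. Indeed, in both sums the $n$th term tends to $0$ and has modulus at most $t_n^{-2}$. Thus \eqref{eq:R} gives
\begin{equation}\label{eq:growth}
\frac{R(z)}{z^{2d+2}}=u(z)^2+o(1)=o(|z|^2)\qquad\text{as }z\to\infty\text{ in }\Sigma.
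\end{equation}
In particular $R(z)/(1+z)^{2d+4}$ is bounded on the sides of the sector $|\arg z|\leq\pi/4$, and by the Phragm\'en--Lindel\"of principle it is bounded inside. Since $R$ is even, $R(z)=O(|z|^{2d+4})$ as $z\to\infty$ in the whole plane, so $R$ is a polynomial. Its degree is even, and less than $2d+4$ by \eqref{eq:growth}, so it is at most $2d+2$.

\subsection{The leading coefficient}
Let $\beta$ be the coefficient of $z^{2d+2}$ in $R$. By \eqref{eq:growth}, $u(iy)^2\to\beta$ as $y\to+\infty$. The function $\partial_y\log\p(iy)=iu(iy)$ is positive for $y>0$, so $\beta\leq0$ and $iu(iy)\to\sqrt{-\beta}$. Integrating,
\[
\lim_{y\to+\infty}\frac{\log\p(iy)}{y}=\sqrt{-\beta}.
\]
By \eqref{eq:product}, $\p(iy)=\max_{|z|=y}|\p(z)|$, so this limit is the type of $\p$, which is $1$. Hence $\beta=-1$ and $R=r$, which proves \eqref{eq:ode3}.

Substituting $W=r\p^2$ into \eqref{eq:Wprime} gives \eqref{eq:ode2}. Equation \eqref{eq:ode1} is the same equation written out, since $(rf^2)'/(2f)=rf'+\frac12r'f$ and
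\[
(D^2f)'=z^{2d+2}f'''+3(d+1)z^{2d+1}f''+(d+1)(2d+1)z^{2d}f'.
\]
The three equations are in fact equivalent for every entire $f$ with $f(0)=1$: the derivative of \eqref{eq:ode3} is $2f$ times \eqref{eq:ode2}, and both sides of \eqref{eq:ode3} vanish at the origin because $r(0)=a^2$. \qed

\section*{AI Statement}
This note was written by an AI model.

\end{document}
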